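\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\GSp}{\mathrm{GSp}_{2g}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tor}{\mathrm{Tor}}

\title{Lifting Siegel cusp forms by raising the level}
\author{Claude}
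\date{Autonomous unpublished manuscript}
\keywords{Siegel modular forms, toroidal compactifications, change of level,
Kodaira vanishing}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We give a short proof of Stroh's theorem on lifting Siegel cusp forms to
characteristic zero. Raising the level reduces the theorem to the ordinary
Kodaira theorem for an ample line bundle. The proof needs no logarithmic
vanishing theorem and no special cone decomposition, and it is the same in every
genus.
\end{small}

\bigskip

Stroh proved that Siegel cusp forms of genus $g=2$ or $3$ and weight $k>g+1$ lift
from characteristic~$p$ to characteristic zero when
$p\geq g(g+1)/2$ does not divide the level~\cite[Th.~1.1]{St1}. Lan and Suh
extended this to every genus, and to Shimura varieties of PEL
type~\cite[Th.~4.1, Cor.~4.3]{LS1}; see also~\cite{St2}. The Hodge bundle is not
ample on a toroidal compactification, and both~\cite{St1} and~\cite{LS1} overcome
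this with a logarithmic vanishing theorem of Esnault and
Viehweg~\cite[Prop.~11.5]{EV}. In this note we show that the difficulty disappears
when the level~$n$ is replaced by a large power of~$n$. We use the
compactifications of Faltings and Chai~\cite{FC}, and the Kodaira theorem of
Deligne, Illusie and Raynaud~\cite{DI}, whose proof is included.

\section{Statement of the results}

Fix integers $g\geq2$ and $n\geq3$, and put $R=\Z[1/n]$ and $d=g(g+1)/2$. Let
$\cA_{g,n}$ be the moduli scheme over~$R$ of principally polarized abelian schemes
of dimension~$g$ with a full level~$n$ structure. Let $X_n$ be a toroidal
compactification of $\cA_{g,n}$, let $D_n$ be its reduced boundary, and let
$\omega$ be the determinant of the Hodge bundle on~$X_n$. The cusp forms of
weight~$k$ with coefficients in an $R$-module~$M$ are the elements of
\[
\Cusp(n,k,M)=\rH^0\bigl(X_n,\ \omega^k(-D_n)\otimes_R M\bigr).
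\]
Any compactification gives the same module~\cite[Prop.~V.1.9]{FC}. We use the
smooth projective ones described in~\ref{ss:tor}.

\begin{theorem}\label{th:main}
Let $k>g+1$, and let $M$ be an $R$-module that has no $\ell$-torsion for any prime
$\ell<d$. Then the base change map
\[
\Cusp(n,k,R)\otimes_R M\longrightarrow\Cusp(n,k,M)
\]
is an isomorphism.
\end{theorem}

For $g=2$ the hypothesis says that $M$ has no $2$-torsion, and for $g=3$ that it
has no $30$-torsion. These two cases are exactly~\cite[Th.~1.1]{St1}. We deduce
the theorem in Section~\ref{s:proof} from the following statement, which holds
over~$R$ and excludes no further prime.

\begin{proposition}\label{pr:summand}
Let $k>g+1$. There are a power $N$ of~$n$, a finite morphism
$\rho\colon X_{nN}\to X_n$ and an ample line bundle $\cL$ on $X_{nN}$ such that
$\omega^k(-D_n)$ is a direct summand of $\rho_*(\cK_{nN}\otimes\cL)$, where
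$\cK_{nN}=\Omega^d_{X_{nN}/R}$.
\end{proposition}

\begin{remark}
The proof in~\cite{St1} combines the Esnault--Viehweg theorem with the smoothness
of the perfect cone decomposition for $g\leq3$ and with Shepherd-Barron's
ampleness theorem~\cite{SB}. Lan and Suh replace the last two inputs by the
general fact recalled in~\ref{ss:ample}, and we follow them in this. They keep the
first input, which rests on the logarithmic Cartier isomorphism, on liftings of
Frobenius compatible with the boundary, and on a comparison of logarithmic de~Rham
complexes twisted by varying boundary divisors. Here all this logarithmic theory
is replaced by the trace of a finite morphism. The vanishing theorem that remains
is the classical one, with no boundary divisor at all.
\end{remark}

\begin{remark}
Reducing a vanishing theorem to Kodaira's by a ramified cover is Kawamata's
method~\cite{Kaw}. Versions of it in positive characteristic, with root stacks or
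auxiliary covers, appear in~\cite{MO} and~\cite{LS2}. That cusp forms vanish to
high order in higher level goes back to the work of Tai and Mumford on Kodaira
dimensions~\cite[\S4]{Mum}. The observation of this note is that no cover has to
be constructed: the $n$-power level tower already provides one, smooth over all
of~$R$ and of degree invertible in~$R$. We have not found this proof of
Theorem~\ref{th:main} in the literature. Non-cuspidal forms, which are studied
in~\cite{GM}, are not considered here.
\end{remark}

\section{Ampleness, ramification and vanishing}

The first three subsections state what we need from~\cite{FC}. The fourth proves
Kodaira's theorem. Nothing in this section is new.

\subsection{Toroidal compactifications}\label{ss:tor}
Let $\Lambda$ be the lattice of integral symmetric bilinear forms on~$\Z^g$. Fix a
$\mathrm{GL}_g(\Z)$-admissible cone decomposition $\Sigma$ that is smooth with
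respect to~$\Lambda$ and has a polarization function; such decompositions
exist~\cite[\S IV.2]{FC}. We use the same $\Sigma$ in every level $m\geq3$. Then
$X_m$ is a smooth projective scheme over $\Z[1/m]$ of pure relative
dimension~$d$, and $D_m$ is a relative Cartier
divisor~\cite[Th.~IV.6.7 and~V.5.8]{FC}. The Kodaira--Spencer
isomorphism~\cite[p.~225]{FC} gives
\begin{equation}\label{eq:KS}
\cK_m:=\Omega^d_{X_m/\Z[1/m]}\ \simeq\ \omega^{g+1}(-D_m).
\end{equation}

\subsection{An ample line bundle}\label{ss:ample}
The bundle $\omega$ is the pullback of an ample line bundle on the minimal
compactification of $\cA_{g,n}$~\cite[Th.~V.2.5]{FC}. The scheme $X_n$ is the
normalized blow-up of the minimal compactification along an ideal whose zero locus
lies in the boundary~\cite[Th.~V.5.8]{FC}. On $X_n$ this ideal generates a
relatively ample invertible ideal $\cO(-B)$. Thus $B$ is an effective divisor
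supported on~$D_n$, and
\begin{equation}\label{eq:ample}
\omega^a(-B)\ \text{ is ample on $X_n$ for all sufficiently large $a$.}
\end{equation}
We need no information about the multiplicities of~$B$.

\subsection{Change of level}\label{ss:level}
Let $N$ be a power of~$n$, so that $\Z[1/nN]=R$. The forgetful map
$\cA_{g,nN}\to\cA_{g,n}$ is an \'etale torsor under the kernel of
$\GSp(\Z/nN)\to\GSp(\Z/n)$. This kernel is a subgroup of
$1+n\,\mathrm M_{2g}(\Z/nN)$, a group of order $N^{4g^2}$. Its order $\delta$ is
therefore invertible in~$R$.

Each $X_m$ is the normalization in $\cA_{g,m}$ of the level one compactification
attached to~$\Sigma$, and $\omega$ comes from level one~\cite[\S IV.6]{FC}. So the
forgetful map extends to a finite morphism
\[
\rho\colon X_{nN}\longrightarrow X_n\qquad\text{with}\qquad\rho^*\omega=\omega .
\]
Both schemes are regular of the same dimension, so $\rho$ is flat, of
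degree~$\delta$. Moreover
\begin{equation}\label{eq:ram}
\rho^*D_n=N\,D_{nN}.
\end{equation}
Indeed, at every cusp the boundary charts of $X_m$ are the torus embeddings given
by the cones of~$\Sigma$ and the lattice $m\Lambda$~\cite[Th.~IV.6.7]{FC}. A
boundary divisor corresponds to a ray of~$\Sigma$, with primitive generator
$S\in\Lambda$. If $T\in\Lambda^\vee$ satisfies $\langle T,S\rangle=1$, the
monomial $q^{T/m}$ is a uniformizer along this divisor in level~$m$. (Over
$\mathbb C$ it is $\exp(2\pi i\langle T,\tau\rangle/m)$.) Now
$q^{T/n}=(q^{T/nN})^N$, which is~\eqref{eq:ram}.

\subsection{Kodaira's theorem}\label{ss:kod}
\emph{Let $Z$ be a smooth projective $\F_p$-scheme of pure dimension $d\leq p$
that lifts to a smooth $\Z/p^2$-scheme~$\tilde Z$. If $\cL$ is an ample line
bundle on~$Z$, then}
\begin{equation}\label{eq:kod}
\rH^j(Z,\ \Omega^d_Z\otimes\cL)=0\qquad\text{\emph{for all} } j>0 .
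\end{equation}

This is contained in~\cite[Cor.~2.8]{DI}. We recall the argument given there, so
that the whole proof of Theorem~\ref{th:main} can be read in one place; a reader
who knows it can go to Section~\ref{s:proof}. Let $F$ be the Frobenius of~$Z$. We
use Cartier's isomorphism~\cite[Th.~7.2]{Katz}: the rule
$\dd x\mapsto x^{p-1}\dd x$ defines an isomorphism of graded $\cO_Z$-algebras
$\gamma\colon\bigoplus_i\Omega^i_Z\to\bigoplus_i\cH^i(F_*\Omega^\bullet_Z)$.

Cover $\tilde Z$ by finitely many affine open sets $U_a$. By smoothness, $F$ lifts
to an endomorphism $F_a$ of each~$U_a$. For a local function $x$ on~$Z$ with
lift~$\tilde x$, put
\[
\zeta_a(\dd x)=p^{-1}\,\dd(F_a^*\tilde x),\qquad
h_{ab}(\dd x)=p^{-1}(F_b^*\tilde x-F_a^*\tilde x).
\]
These expressions are independent of $\tilde x$ and are derivations in~$x$. They
define $\cO_Z$-linear maps $\zeta_a\colon\Omega^1_Z\to F_*\Omega^1_Z$ on $U_a$ and
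$h_{ab}\colon\Omega^1_Z\to F_*\cO_Z$ on $U_a\cap U_b$. Since
$F_a^*\tilde x\equiv\tilde x^p \pmod p$, the form $\zeta_a(\dd x)$ is the sum of
$x^{p-1}\dd x$ and an exact form. Also
\[
\dd\zeta_a=0,\qquad\zeta_b-\zeta_a=\dd h_{ab},\qquad h_{ab}+h_{bc}=h_{ac}.
\]
Let $\cC$ be the total complex of the \v Cech resolution of $F_*\Omega^\bullet_Z$
for this cover. With the cup product, it is a sheaf of differential graded
$\cO_Z$-algebras quasi-isomorphic to $F_*\Omega^\bullet_Z$. The formulas above say
that $\varphi=(\zeta_a,h_{ab})$ maps $\Omega^1_Z$ to the $1$-cocycles of $\cC$ and
induces~$\gamma$. Hence, for $i<p$, the map
\[
\alpha_1\wedge\dots\wedge\alpha_i\longmapsto
\frac1{i!}\sum_{\sigma\in\mathfrak S_i}\mathrm{sgn}(\sigma)\,
\varphi(\alpha_{\sigma(1)})\cdots\varphi(\alpha_{\sigma(i)})
\]
sends $\Omega^i_Z$ to $i$-cocycles and induces~$\gamma$. We obtain an
$\cO_Z$-linear morphism $\bigoplus_{i<p}\Omega^i_Z[-i]\to\cC$ whose cone has no
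cohomology sheaves in degrees $<p$. For any line bundle $\cM$ and any $s<d\leq p$,
it follows that
\[
\bigoplus_{i+j=s}\rH^j(Z,\ \Omega^i_Z\otimes\cM^{-1})\ \simeq\
\mathbb H^s\bigl(Z,\ (F_*\Omega^\bullet_Z)\otimes\cM^{-1}\bigr).
\]
By the projection formula, the right side is the abutment of a spectral sequence
with $E_1^{ij}=\rH^j(Z,\Omega^i_Z\otimes\cM^{-p})$. So the integer
$e(\cM)=\sum_{i+j<d}\dim\rH^j(Z,\Omega^i_Z\otimes\cM^{-1})$ satisfies
$e(\cM)\leq e(\cM^p)$. Serre duality and Serre vanishing give $e(\cL^{p^r})=0$ for
large~$r$, hence $e(\cL)=0$. In particular $\rH^j(Z,\cL^{-1})=0$ for $j<d$, and
\eqref{eq:kod} follows by Serre duality.

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

\begin{proof}[Proof of Proposition~\ref{pr:summand}]
Take $B$ as in~\eqref{eq:ample}. Choose a power $N$ of $n$ so large that
\[
B\leq(N-1)D_n\qquad\text{and}\qquad
\omega^a(-B)\text{ is ample for all }a\geq N .
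\]
By~\eqref{eq:ram}, $\rho$ has ramification index $N$ along every component of
$D_{nN}$. Hence $\rho^*B=NB'$ for a divisor $B'$ on $X_{nN}$ with
$0\leq B'\leq(N-1)D_{nN}$. Put
\[
\cL=\omega^{k-g-1}(-B').
\]
Then $\cL^N=\rho^*\bigl(\omega^{N(k-g-1)}(-B)\bigr)$. As $k-g-1\geq1$ and $\rho$ is
finite, $\cL$ is ample. By~\eqref{eq:KS},
\[
\cK_{nN}\otimes\cL=\omega^k(-E),\qquad\text{where }E=D_{nN}+B'
\text{ satisfies } D_{nN}\leq E\leq\rho^*D_n .
\]

The inequality $E\leq\rho^*D_n$ shows that pullback maps $\cO(-D_n)$ into
$\rho_*\cO(-E)$. The inequality $E\geq D_{nN}$ shows that the trace of~$\rho$ maps
$\rho_*\cO(-E)$ into $\cO(-D_n)$. Indeed, a local section of $\rho_*\cO(-E)$
vanishes at every point above a point $x\in D_n$. It is therefore nilpotent on the
fibre $\rho^{-1}(x)$, so its trace vanishes at~$x$; and $D_n$ is reduced. The
composite
\[
\cO(-D_n)\xrightarrow{\ \rho^*\ }\rho_*\cO(-E)\xrightarrow{\ \Tr\ }\cO(-D_n)
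\]
is multiplication by the unit~$\delta$. Tensoring with $\omega^k$ exhibits
$\omega^k(-D_n)$ as a direct summand of $\rho_*(\cK_{nN}\otimes\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\cF=\omega^k(-D_n)$ and $Q=\rH^1(X_n,\cF)$. Let $p\geq d$ be a prime not
dividing~$n$. The scheme $Z=X_{nN}\otimes\F_p$ lifts to $X_{nN}\otimes\Z/p^2$. By
Proposition~\ref{pr:summand}, $\rH^1(X_n,\cF/p\cF)$ is a direct summand of
$\rH^1(Z,\Omega^d_Z\otimes\cL)$, which is zero by~\eqref{eq:kod}. Since $Q/pQ$
injects into $\rH^1(X_n,\cF/p\cF)$, we get $Q=pQ$ for all such~$p$. The finitely
generated $R$-module $Q$ is thus a finite sum of modules $\Z/\ell^r$ with $\ell$ a
prime less than~$d$. The hypothesis on $M$ then gives $\Tor_1^R(Q,M)=0$.

The \v Cech complex of $\cF$ for a finite affine cover consists of flat modules
over the principal ideal domain~$R$. The universal coefficient theorem gives an
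exact sequence
\[
0\longrightarrow\Cusp(n,k,R)\otimes_RM\longrightarrow\Cusp(n,k,M)
\longrightarrow\Tor_1^R(Q,M)\longrightarrow0,
\]
and the theorem follows.
\end{proof}

\section{The case of genus four}

The proof never uses $g\leq3$. For $g=4$ it lifts every cusp form of level
$n\geq3$ and weight $k\geq6$ modulo any prime $p\geq11$ not dividing~$n$, in
agreement with~\cite{LS1}.

The last section of~\cite{St1} applies Kodaira's theorem in genus four at a fixed
level, and obtains lifts only for forms that vanish to high enough order along the
boundary. Our argument shows that such a restriction is harmless. The order of
vanishing required in level $nN$ is given by the divisor $E$, whose multiplicities
exceed those of~$B$ by one and so do not grow with~$N$. A cusp form of level~$n$,
viewed in level $nN$, vanishes to order at least~$N$. For large $N$ it therefore
lifts in level $nN$, and $\delta^{-1}$ times the trace of that lift is a lift in
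level~$n$.

\begin{thebibliography}{99}

\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de~Rham}, Invent. Math. \textbf{89} (1987),
247--270.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems},
DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties},
Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem{GM} A.~Ghitza and S.~Mullane, \emph{Cohomological vanishing on Siegel
modular varieties and applications to lifting Siegel modular forms},
arXiv:1403.2451.

\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970),
175--232.

\bibitem{Kaw} Y.~Kawamata, \emph{A generalization of Kodaira--Ramanujam's
vanishing theorem}, Math. Ann. \textbf{261} (1982), 43--46.

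\bibitem{LS1} K.-W.~Lan and J.~Suh, \emph{Liftability of mod $p$ cusp forms of
parallel weights}, Int. Math. Res. Not. (2011), no.~8, 1870--1879.

\bibitem{LS2} K.-W.~Lan and J.~Suh, \emph{Vanishing theorems for torsion
automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math.
\textbf{242} (2013), 228--286.

\bibitem{MO} K.~Matsuki and M.~Olsson, \emph{Kawamata--Viehweg vanishing as
Kodaira vanishing for stacks}, Math. Res. Lett. \textbf{12} (2005), 207--217.

\bibitem{Mum} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the
non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem{SB} N.~Shepherd-Barron, \emph{Perfect forms and the moduli space of
abelian varieties}, Invent. Math. \textbf{163} (2006), 25--45.

\bibitem{St1} B.~Stroh, \emph{Rel\`evement de formes modulaires de Siegel}, Proc.
Amer. Math. Soc. \textbf{138} (2010), 3089--3094; arXiv:0812.3231.

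\bibitem{St2} B.~Stroh, \emph{Classicit\'e en th\'eorie de Hida}, Amer. J. Math.
\textbf{135} (2013), 861--889.

\end{thebibliography}

\end{document}
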